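\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}

\begin{document}

\title{Metric knots in $\R^4$: universality and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birbrair, Brandenbursky and Gabrielov found an outer Lipschitz class of surface germs whose unknotted embeddings in $\R^4$, up to ambient bi-Lipschitz equivalence, encode all knots. We show that the outer class of a semialgebraic surface germ in $\R^3$ whose link is a circle has this property if and only if the germ is not normally embedded. The tangent cone can be kept fixed, and the equivalences need not be semialgebraic. We also prove a converse to universality. For an arbitrary semialgebraic surface germ in $\R^4$ with suitably marked arcs, the link together with a finite weighted system of spheres, discs and tubes is a complete ambient semialgebraic bi-Lipschitz invariant. For a normally embedded germ whose link is a knot, the invariant reduces to a canonical tree labelled by knots and rational numbers.
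\end{abstract}
\maketitle

\section{Introduction}

A surface germ in $\R^4$ can be regarded as an abstract metric space with the distance $|x-y|$, or as a subset of $\R^4$. The first viewpoint leads to outer bi-Lipschitz equivalence. The second leads to ambient bi-Lipschitz equivalence, given by germs of orientation preserving bi-Lipschitz homeomorphisms of $(\R^4,0)$. We ask how many ambient classes an outer class contains once the link at the origin is fixed, and what distinguishes them.

The Universality Theorem of Birbrair, Brandenbursky and Gabrielov \cite[Theorem 3.1]{BBG} assigns to each knot $K$ a germ with unknotted link at the origin. These germs lie in one outer class, and non-isotopic knots give different ambient semialgebraic classes. The outer class is built for the purpose, and $K$ is read from the tangent cone. Infinite families with topologically equivalent tangent cones are obtained in \cite{BG,BBG} by twisting a ``bridge.''

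A germ is \emph{normally embedded} if its inner and outer metrics are equivalent. Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} introduced microknots and proved a universality theorem for normally embedded H\"older triangles. For every nontrivial knot, they also gave a counterexample to the conjecture of \cite{BG} that the outer and ambient topological types of a normally embedded germ determine its ambient Lipschitz type. Polynomial examples with microknots appear in \cite{BMN}. These results provide obstructions to equivalence. Classifications are known in $\R^n$ for $n\ge5$, where semialgebraic outer equivalence of surface germs implies ambient equivalence \cite{BFJ}, and for normally embedded triangles and horns in $\R^3$ \cite{BM}.

Our first result (Theorem \ref{universality} below) shows that universality needs no special outer class. Let $X\subset\R^3$ be \emph{any} surface germ which is not normally embedded and whose link at the origin is a circle. For all knots $K$ and $L$ we construct a germ $X_{K,L}\subset\R^4$ such that:\newline
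1. Its link at the origin has the knot type $L$;\newline
2. It is outer bi-Lipschitz equivalent to $X$ and has the same tangent cone as $X$;\newline
3. Its ambient bi-Lipschitz type determines $K$, even if non-semialgebraic and orientation reversing maps are allowed.

The outer class used in \cite[Theorem 3.1]{BBG} is one instance.

The second result (Theorem \ref{classification} below) goes in the opposite direction. To an arbitrary surface germ in $\R^4$, with a suitable finite set of marked arcs, we associate a \emph{frame}. This is its link at the origin with finitely many spheres, discs and tubes in $S^3$ and finitely many rational exponents. Two marked germs are ambient semialgebraic bi-Lipschitz equivalent if and only if their frames are isomorphic. The singularity need not be isolated and the link need not be connected.

For a normally embedded germ whose link is a knot, the marking can be removed, and we obtain a canonical complete invariant (Theorem \ref{tree} below). It follows that the conjecture of \cite{BG} holds for the trivial knot, the one knot not covered by \cite{BDMS}. Hence universality fails for every normally embedded $X$, and the first result becomes a dichotomy (Corollary \ref{dichotomy}).

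Besides the preparation theorem and standard low-dimensional topology, the proofs use the following results. The first is part of the existence theorem for Mostowski's Lipschitz stratifications.

\begin{theorem}[\cite{P,NV}]\label{strat}
A surface germ $X$ contains a closed semialgebraic germ $X^1$ of dimension at most one such that $X\setminus X^1$ is a $C^2$ surface and $\angle(T_xX,T_yX)\le C|x-y|/d(x,X^1)$ for $x,y\in X\setminus X^1$.
\end{theorem}

\begin{theorem}[\cite{MS}]\label{MS}
A closed semialgebraic germ with connected link is normally embedded if and only if its sections by small spheres centered at the origin are normally embedded with a common constant.
\end{theorem}

\begin{theorem}[\cite{W,GL}]\label{groups}
Prime knots with isomorphic groups are isotopic up to mirror image.
\end{theorem}

Several ideas are borrowed. We work with Valette's link over a field of germs \cite{V} and rescale bi-Lipschitz maps as Sampaio does \cite{S}. The use of cables to make a group determine a knot goes back to Simon \cite{Si}. Lemma \ref{interpolation} adapts Durfee's interpolation argument \cite{D} to several functions, and our clusters are those of the Fulton--MacPherson compactification \cite{FMac}.

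Surface germs are closed. Sets and Lipschitz maps are semialgebraic unless we say otherwise. Homeomorphisms and isotopies used in purely topological arguments need not be.

\section{Definitions and Notations}

Let $R$ be the real closed field of germs at $t=0^+$ of semialgebraic functions of $t$. A set or map over $R$ is the same as a semialgebraic family of sets or maps indexed by small $t>0$. We call it \emph{real} if it does not depend on $t$. We write $x\preceq y$ if $|x|\le C|y|$ for a real constant $C$, and $x\asymp y$ if $x\preceq y\preceq x$. We write $x\prec y$ if $x/y\to0$ as $t\to0$, and $o(1)$ for a quantity $\prec1$. Lipschitz constants are always real.

\begin{remark}\label{overspill}
A semialgebraic subset of $R$ is a finite union of points and intervals. Hence a semialgebraic function all of whose values are $\preceq1$ is bounded by a real constant. Likewise, if $r'\prec r$, a semialgebraic condition on $s>0$ that holds for $r'\prec s\prec r$ holds for $Nr'\le s\le r/N$ with some real $N$.
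\end{remark}

\begin{definition}
For a surface germ $X\subset\R^4$, the family $\G_t=t^{-1}X\cap S^3$ defines a curve $\G\subset S^3(R)$. Its points are the arcs of $X$ parameterized by the distance to the origin. Using an orientation preserving stereographic projection from a real point outside the tangent cone, we regard $\G$ as a subset of $R^3$ bounded by a real constant.
\end{definition}

Arcs parameterized in this way are Lipschitz. By curve selection it follows that, for any closed germ $Z\ne\{0\}$,
\begin{equation}\label{insphere}
d(x,Z)\asymp d\bigl(x,Z\cap\{y:|y|=|x|\}\bigr).
\end{equation}

\begin{lemma}\label{suspension}
If $h$ is a bi-Lipschitz map between closed subsets of $S^3(R)$, then $H(t\sigma)=th_t(\sigma)$ is a bi-Lipschitz map between the corresponding germs.
\end{lemma}

\begin{proof}
Extend each coordinate $f$ of $h$ to $S^3(R)$ by McShane's formula $\inf_y(f(y)+C|x-y|)$. Then $H$ is continuous near the origin and $C^1$ off a nowhere dense set, so it suffices to bound $t\,\partial_th_t$ for small $t$. Along a semialgebraic curve $(t,\sigma(t))$ in the $C^1$ locus,
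\[
t\,\partial_th_t=t\tfrac{d}{dt}\bigl(h_t(\sigma(t))\bigr)-Dh_t(t\dot\sigma)\to0,
\]
since $t\dot g\to0$ for every bounded semialgebraic function $g(t)$. Curve selection gives the bound. The same argument applies to $h^{-1}$.
\end{proof}

\begin{definition}
A finite set $A\subset\G$ is \emph{adequate} if it meets every component of $\G$, the set $\G\setminus A$ is a $C^2$ curve, and
\begin{equation}\label{L}
\angle(T_x\G,T_y\G)\preceq|x-y|/d(x,A)\qquad(x,y\in\G\setminus A).
\end{equation}
\end{definition}

Adequate sets exist by Theorem \ref{strat} and \eqref{insphere}, since the angle between $x$ and $T_xX$ tends to zero as $x\to0$. A finite subset of $\G$ containing an adequate set is adequate.

\begin{definition}\label{marking}
A \emph{zone} of radius $r=t^q$, where $q\in\Q_{\ge0}$, is a set $b=\{x:|x-a|\preceq r\}$ with $a\in\G$. We denote by $\Lambda_b\subset\R^3$ the limit of $(\G_t-a)/r$ as $t\to0$. It is a real semialgebraic set, defined up to translation.

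Let $A$ be adequate and let $0=\beta_0<\dots<\beta_m$ be rational. Put $r_k=t^{\beta_k}$, $\beta_{m+1}=\infty$ and $r_{m+1}=0$. The \emph{nodes of level} $k\le m$ are the zones of radius $r_k$ that meet $A$. The nodes of level $m+1$ are the points of $A$. Choose a center $a\in A$ in each node. A node of level $k+1$ is surrounded by the \emph{neck of level} $k$
\[
\{x:r_{k+1}\prec|x-a|\prec r_k\}.
\]
These data form a \emph{marking} if the following conditions hold.

(M1) Every nonzero distance between points of $A$ is $\asymp r_k$ for some $k$.

(M2) In each neck, $\G$ is a disjoint union of \emph{strands} $p_i(s)$, where $|p_i(s)-a|=s$, and
\[
\frac{p_i-a}s=v_i+o(1),\qquad \dot p_i=v_i+o(1),\qquad p_i-p_j=w_{ij}(s)\,(\xi_{ij}+o(1))\quad(i\ne j).
\]
Here $v_i$ and $\xi_{ij}$ are nonzero real vectors, and each $w_{ij}$ is a monomial $t^\mu s^\lambda$ with $\mu,\lambda\in\Q$.

(M3) The monomial $s$ and the monomials $w_{ij}$ of all necks of level $k$ are called the \emph{weights of level} $k$. Any two distinct weights of level $k$ are ordered by $\prec$, in the same way throughout the range $r_{k+1}\prec s\prec r_k$.
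\end{definition}

Every adequate set, with any sufficiently large finite set of exponents, gives a marking. Indeed, the preparation theorem \cite{P,LR} has the following consequence for a semialgebraic function $g(s)$ over $R$. Finitely many orders of magnitude divide the positive half-line into ranges, on each of which $g$ is undefined, or zero, or satisfies
\[
g=t^\mu s^\lambda(c+o(1)),\qquad s\dot g=t^\mu s^\lambda(\lambda c+o(1)),\qquad c\in\R\setminus\{0\}.
\]
Applying this to the coordinates of $p_i-a$ and $p_i-p_j$, for all $a\in A$, gives (M2). Conditions (M1) and (M3) require only finitely many more exponents.

\begin{definition}
Let $C$ be a nonempty set of strands in a neck. Let $w_C$ be the largest $w_{ij}$ with $i,j\in C$, where $w_{ii}=0$. Let $W_C$ be the smallest of $s$ and the $w_{ij}$ with $i\in C$, $j\notin C$. We call $C$ a \emph{cluster} if $w_C\prec W_C$.
\end{definition}

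Clusters are nested or disjoint, and single strands are clusters. The maximal clusters are the classes of strands with the same direction $v_i$, and they have $W_C=s$. If $C$ is a \emph{child} of a cluster $D$, that is, a maximal proper subcluster, then $W_C=w_D$.

\begin{lemma}\label{ropes}
Let $b$ be a node of radius $r>0$ with center $a$, and let $\alpha$ be the limit of $((A\cap b)-a)/r$. Then $\Lambda_b\setminus\alpha$ is a disjoint union of open $C^1$ arcs. Along each arc, the rescaled curve $\G_t$ consists of finitely many strands, called a \emph{rope}, which converge to the arc in $C^1$ on compact subsets. The distance between two strands has constant order along the rope. At each end, the rope enters an adjacent neck as a cluster $C$ with $w_C(r)\prec r=W_C(r)$.
\end{lemma}

\begin{proof}
On compact sets disjoint from $\alpha$, the tangent line of the rescaled curve is uniformly Lipschitz by \eqref{L}. So near a point of $\Lambda_b\setminus\alpha$ the curve is a union of graphs of functions $p_i$ over a fixed interval, with $|\ddot p_i|\le C$ and $|\dot p_i-\dot p_j|\le C|p_i-p_j|$. The first bound gives $C^1$ convergence. By the second, $|p_i-p_j|$ varies by a bounded factor, so two limit graphs coincide or are disjoint. There is no closed component, because $A$ meets every component of $\G$. The last assertion follows from (M2) and Remark \ref{overspill}.
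\end{proof}

\section{Metric Knots}

\begin{theorem}[Universality Theorem]\label{universality}
Let $X\subset\R^3\subset\R^4$ be a surface germ which is not normally embedded and whose link at the origin is a circle. For all knots $K$ and $L$ there is a surface germ $X_{K,L}\subset\R^4$ such that:\newline
$1)$ Its link at the origin is isotopic to $L$;\newline
$2)$ It is semialgebraic outer bi-Lipschitz equivalent to $X$;\newline
$3)$ It coincides with $X$ outside a horn $\{d(x,\gamma)\le C|x|^{1+\beta}\}$ about an arc $\gamma$, with $\beta>0$, and it has the same tangent cone as $X$;\newline
$4)$ If a germ of a bi-Lipschitz homeomorphism of $(\R^4,0)$, not necessarily semialgebraic or orientation preserving, maps $X_{K,L}$ onto $X_{K',L}$, then $K$ and $K'$ are isotopic.
\end{theorem}

We choose the stereographic projection so that $\G\subset R^2$. The knot will be tied in the zone given by the next lemma.

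\begin{lemma}\label{twolines}
There is a zone $b$ of radius $t^\beta$, $\beta>0$, such that $\Lambda_b\subset\R^2$ is a disjoint union of at least two properly embedded topological lines and, off a finite set, is locally the $C^1$ limit of a single strand.
\end{lemma}

\begin{proof}
The length of a subarc of $\G_t$ is at most a constant times its diameter. By Theorem \ref{MS} and Remark \ref{overspill}, there are distinct $x,y\in\G$ such that both arcs joining them have diameter $\succ|x-y|$. Take a marking with $x,y\in A$.

Suppose that some cluster has more than one strand, and take a minimal such cluster $C$. Choose $i\in C$ and $s=t^q$ in the range of its neck. By (M2), the limit in the zone of radius $w_C(s)$ about $p_i(s)$ consists of distinct parallel lines, one for each strand of $C$. This zone is as required.

Otherwise every rope is a single strand. The neck around the smallest node containing $x$ and $y$ has at least four strands. Among the necks with more than two strands, take one of the highest level. This level is not $m$, since $\G$ has two half-branches at each point. Let $b$ be the node that this neck surrounds. Each neck inside $b$ has exactly two strands, so $\Lambda_b$ is a topological $1$-manifold with more than two ends. It has no compact component, since $\G$ is connected.
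\end{proof}

\begin{proof}[Proof of Theorem \ref{universality}]
We work in the rescaled coordinates of the zone $b$. A generic segment between two components of $\Lambda_b$ contains a subsegment $c$ which joins two different components and meets $\Lambda_b$ only at its ends, transversally and off the exceptional set. Let $D$ be a disc perpendicular to $\R^2$ whose diameter is a slight prolongation of $c$. For small real $\epsilon$, the cylinder $Q=D\times[-\epsilon,\epsilon]$ meets the curve in two graphs over $[-\epsilon,\epsilon]$. They lie in a narrower concentric cylinder $Q_0$.

Let $J$ be the $(2,3)$-cable of $K$, running twice along $K$. Choose a real semialgebraic proper $C^1$ embedding $j:Q_0\to Q$ which is the identity near the two ends, misses the side of $Q$, and ties the axis into the knot $J$. Extended by the identity, $j$ is bi-Lipschitz on $Q_0\cup(\R^3\setminus Q)$. Thus $j(\G)$ is bi-Lipschitz equivalent to $\G$.

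One of the two discs bounded by $\G_t$ in $S^2$ meets $Q$ exactly in the strip between the two strands. The map $j$ embeds this disc, so $j(\G_t)$ is unknotted. The new limit $\Lambda_J=j(\Lambda_b)$ is a disjoint union of lines. Two of them have the knot type $J$, and the others are planar.

Finally, tie $L$ into a single strand inside $Q$ by the same operation, at the smaller scale $t^{\beta+1}$. This does not change $\Lambda_J$. Let $X_{K,L}$ be the resulting germ and $\gamma$ the arc given by the center of $b$. Properties 1) and 3) hold by construction, and 2) follows from Lemma \ref{suspension}.

To prove 4), put $\ell(t)=t^{1+\beta}$. If $t'=t+u\ell(t)$ with $u$ bounded, then $\ell(t')/\ell(t)\to1$ and $(\gamma(t')-\gamma(t))/\ell(t)-u\dot\gamma(0)\to0$. Hence $(X_{K,L}-\gamma(t))/\ell(t)$ converges to a linear copy of $\Lambda_J\times\R$.

Let $H$ map $X_{K,L}$ onto $X_{K',L}$, and let $J'$ be the cable of $K'$. Put $z_t=H(\gamma(t))$, so that $|z_t|\asymp t$. By the Arzel\`a--Ascoli theorem, along a sequence $t\to0$ the maps
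\[
y\mapsto\bigl(H(\gamma(t)+\ell(t)y)-z_t\bigr)/\ell(t)
\]
converge to a bi-Lipschitz homeomorphism of $\R^4$. It maps $\Lambda_J\times\R$ onto the limit $E$ of the sets $(X_{K',L}-z_t)/\ell(t)$. In particular, $E$ has a component $P$ such that $\pi_1(\R^4\setminus P)$ is the group of $J$.

Suppose that $d(z_t,\gamma)/\ell(t)$ is unbounded along the sequence. By 3), the set $E$ then lies in a hyperplane, say $\R^3\times\{0\}$. So $\R^4\setminus P$ is the union of two contractible open sets, the complements of $P\times[0,\infty)$ and $P\times(-\infty,0]$. Its fundamental group is therefore free, which is impossible because $J$ is nontrivial.

Thus $z_t=\gamma(t')+O(\ell(t))$ with $t'\asymp t$, and $E$ is an affine copy of $\Lambda_{J'}\times\R$. The component $P$ comes from one of the two knotted lines, so $J$ and $J'$ have isomorphic groups. Cable knots are prime \cite{Sch}. By Theorem \ref{groups}, $J$ is either $J'$ or its mirror image, which is the $(2,-3)$-cable of the mirror image of $K'$.

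The cable of a trivial knot is a torus knot and hence not a satellite, so $K$ and $K'$ are both trivial or both nontrivial. A cable of a nontrivial knot determines that knot and the cabling slope \cite{Sch}. This excludes the mirror case for nontrivial knots and shows that $K$ and $K'$ are isotopic.
\end{proof}

\section{A Complete Invariant}

Fix a marking of an arbitrary surface germ $X\subset\R^4$. Put $\delta(x)=\min(1,d(x,\G))$. Let $\rho\asymp\min(1,d(\cdot,A))$ be a Lipschitz function on $S^3(R)$ which equals $|x-a|$ on each neck with center $a$. It is obtained by patching these functions with cut-offs.

For $s\le r_k$, let $\omega_k(s)$ be the smallest weight $w$ of level $k$ with $w(r_k)=r_k$. For $s\ge r_k$, let it be the smallest weight of level $k-1$ with this property, or $1$ if $k=0$.

\begin{definition}\label{frame}
For $0\le k\le m$ choose a real number $q_k\in(\beta_k,\beta_{k+1})$. Put $\sigma_k=t^{q_k}$ and $\sigma_{-1}=\infty$. Choose positive numbers $\eta_k$ and $\eta_{k,w}$, where $w$ runs over the weights of level $k$. We take them smaller than all positive exponents of $t$ that occur in ratios of two weights of any one level $l$ at $s=r_l$, $\sigma_l$ or $r_{l+1}\ne0$. We also require that $1$ and all the chosen numbers be linearly independent over $\Q$.

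For small $t$, the \emph{frame} consists of $\G_t$, $A_t$ and the following subsets of $S^3$:
\begin{align*}
\text{balls:}\quad&\{\rho\le\sigma_k\},\\
\text{discs:}\quad&\{\rho=\sigma_k,\ \delta\le t^{\eta_{k,w}}w(\sigma_k)\},\\
\text{tubes:}\quad&\{\sigma_k\le\rho\le\sigma_{k-1},\ \delta\le t^{\eta_k}\omega_k(\rho)\}.
\end{align*}
The balls are bounded by round spheres, one in each neck. The points of $\G_t$ on these spheres are called \emph{punctures}. Each pair of punctures on one sphere carries its weight $w_{ij}$.

Two frames are \emph{isomorphic} if the exponents $\beta_k$ and the weights of each level agree and, for a common choice of parameters, an orientation preserving homeomorphism of $S^3$ matches all the listed sets and preserves the weights of pairs of punctures.
\end{definition}

By Hardt's triviality theorem \cite{vdD}, applied in an o-minimal structure containing the real powers, the frame changes by an isotopy as small $t$ varies.

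\begin{theorem}[Classification Theorem]\label{classification}
Let $X$ and $X'$ be surface germs in $\R^4$, marked by sets $A$ and $A'$ with the same exponents $\beta_k$. There is an ambient semialgebraic bi-Lipschitz equivalence taking $X$ to $X'$ and the arcs of $A$ onto those of $A'$ if and only if the two frames are isomorphic.
\end{theorem}

In particular, the answer does not depend on the auxiliary choices.

\begin{corollary}\label{unmarked}
Let $A_0$ and $A_0'$ be adequate for $X$ and $X'$. The two germs are ambient semialgebraic bi-Lipschitz equivalent if and only if they have isomorphic frames for some markings with $A\supset A_0$ and $A'\supset A_0'$, each of at most $|A_0|+|A_0'|$ points.
\end{corollary}

\begin{proof}
Given an equivalence $H$, take $A=A_0\cup H^{-1}(A_0')$, $A'=H(A)$ and a sufficiently large common set of exponents. Both directions now follow from Theorem \ref{classification}.
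\end{proof}

We first describe the frame. Its spheres cut $S^3$ into balls about the points of $A$ and regions $M_b$, one for each node $b$ of level at most $m$. By \emph{cross-sections} of a rope we mean the level spheres in the necks and, in between, the fibres of a real tubular neighbourhood of its limit arc.

\begin{lemma}\label{shape}
The disc set of a weight $w$ consists of one disc for each cluster $C$ with $w_C\prec w\preceq W_C$, containing exactly the punctures of $C$. The tube set in $M_b$ consists of one solid cylinder for each rope, and the rope is a braid in this cylinder. The discs and the cross-sections of the tubes are star-shaped about a strand. The discs and tube ends on a sphere are pairwise disjoint or strictly nested.
\end{lemma}

\begin{proof}
Let $\kappa$ be the bound on $\delta$ defining the set. For a rope of level $k$, Lemma \ref{ropes} and (M3) give $w_C\prec\omega_k\preceq W_C$ in the adjacent necks. By the choice of the numbers $\eta$, each rope or cluster in question has width $o(\kappa)$, while $\kappa$ is negligible compared with its distance from $A$ and from the other strands.

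At the scale $\kappa$, its strands are therefore $C^1$-close to a single straight line transverse to the cross-sections. The gradient of $\kappa$ tends to zero. So, along each ray issuing from a strand in a cross-section, $\delta-\kappa$ changes sign exactly once at this scale, with slope bounded below. This gives star-shaped sections with continuous radial functions. Different bounds $\kappa$ on one sphere have different orders, which gives the last assertion.
\end{proof}

The next lemma will give the invariance of the frame.

\begin{lemma}\label{interpolation}
Let $u_j^0\asymp u_j^1$, $0\le j\le n$, be continuous nonnegative semialgebraic functions on a punctured neighbourhood of $0\in\R^4$, with $u_0^0=|x|$. Put $u_j^\tau=(1-\tau)u_j^0+\tau u_j^1$ for $\tau\in[0,1]$. Let $e_0=1,e_1,\dots,e_n$ be linearly independent over $\Q$.

For small $t$ there is a continuous family of homeomorphisms $g_\tau:\{u_0^0=t\}\to\{u_0^\tau=t\}$, with $g_0=\mathrm{id}$, such that the sign of $u_j^\tau(g_\tau(x))-t^{e_j}$ does not depend on $\tau$. It can be chosen to preserve membership in finitely many given semialgebraic germs.
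\end{lemma}

\begin{proof}
Take a Whitney stratification of the graph of $(u^0,u^1)$ compatible with the given germs. The $u_j^\tau$ are linear functions on the space containing this graph. Fix a stratum $\Sigma$ and a set $I$ of indices, and write $t^e=(t^{e_j})_{j\in I}$. We claim that, for small $t$ and all $\tau$, the point $t^e$ is a regular value of $u_I^\tau|_\Sigma$.

We use the following observation. If a semialgebraic set contains $t^e$ for a sequence $t\to0$, then for some $\epsilon>0$ and all small $t$ it contains the box
\[
\{c:t^\epsilon\le c_jt^{-e_j}\le t^{-\epsilon}\text{ for all }j\in I\}.
\]
Indeed, by linear independence, every nonzero polynomial has a single dominant monomial on such boxes.

If the claim fails, the set of points that are critical values for some $\tau$ contains such boxes. Choose semialgebraically a parameter $\tau(c)$ and a critical point $x(c)\in\Sigma$ with $u_I^{\tau(c)}(x(c))=c$. These functions are $C^1$ off a nowhere dense set, hence on smaller boxes.

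We have $c_j\partial_j\tau\to0$ at $c=t^e$. Otherwise $\pm c_j\partial_j\tau\ge\theta>0$ on such boxes, and $\tau$ would vary by at least $2\epsilon\theta\log(1/t)$. Differentiating the identity $u_i^{\tau(c)}(x(c))=c_i$ gives
\[
c_i^{-1}du_i^\tau(c_j\partial_jx)=\delta_{ij}-\frac{u_i^1-u_i^0}{u_i^\tau}\,c_j\partial_j\tau\longrightarrow\delta_{ij}.
\]
So $du_I^\tau$ is onto at $x(c)$, a contradiction. This proves the claim.

The strata and the signs of $u_j^\tau-t^{e_j}$ therefore define a Whitney stratification of the compact set $\{(x,\tau):u_0^\tau(x)=t\}$, lifted to the graph. The function $\tau$ is a submersion on each stratum, and Thom's first isotopy lemma \cite{Ma} gives $g_\tau$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{classification}]
Regard $\rho$, $\delta$ and the weights as functions on $\R^4\setminus0$, with $t=|x|$. By \eqref{insphere}, $\rho\asymp d(x,A)/|x|$ and $\delta\asymp d(x,X)/|x|$. An equivalence $H$ therefore preserves $|x|$, $\rho$ and $\delta$ up to bounded factors. It also preserves the orders of distances between arcs, so it matches the nodes and the necks.

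The strands of a neck sweep out disjoint connected sheets in $X$, and $H$ induces a bijection of these sheets. The distance from a point $x$ of sheet $i$ to sheet $j$ is $\asymp|x|w_{ij}(\rho(x))$. Hence corresponding weights are equal.

Put $\bar\rho=\max(\rho,|x|^q)$ for a rational $q>q_m$. Apply Lemma \ref{interpolation} to the functions
\[
|x|,\qquad \rho,\qquad \delta/w(\bar\rho),\qquad \delta/\omega_k(\bar\rho),
\]
with the exponents $1$, $q_k$, $\eta_{k,w}$ and $\eta_k$, and to the germs $X$ and $A$. As the functions $u^1_j$, take the corresponding functions of $X'$ composed with $H$.

The homeomorphism $H\circ g_1$ of the sphere $\{|x|=t\}$ matches the frames. It is homotopic to $H$ as a map into $\R^4\setminus0$, so it preserves orientation. Under $g_\tau$ a puncture stays in $X\cap\{|x|\asymp t,\ \rho\asymp\sigma_k\}$, hence on its own sheet. Thus the weights are preserved.
\end{proof}

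For sufficiency we need two lemmas on moving strands.

\begin{lemma}\label{sliding}
Let $\Pi\subset R^3$ be a closed spherical shell or ball, with level function $s=|x-a|$, or the cylinder $[0,1]\times D^2$, with its first coordinate as level function. Let $p_i^\tau(s)\in\Pi$, $\tau\in[0,1]$, be points of level $s$, continuous in $(s,\tau)$ and independent of $\tau$ at the extreme levels. In the cylinder, assume that they stay at a positive real distance from the side. Suppose that
\[
|\partial_sp_i^\tau|+|\partial_s\partial_\tau p_i^\tau|\preceq1,\qquad
|\partial_\tau(p_i^\tau-p_j^\tau)|\preceq|p_i^\tau-p_j^\tau|\asymp|p_i^0-p_j^0|.
\]
Then some bi-Lipschitz homeomorphism of $\Pi$, equal to the identity on $\partial\Pi$, takes every $p_i^0(s)$ to $p_i^1(s)$.
\end{lemma}

\begin{proof}
We have $|p_i^\tau(s)-p_j^\tau(s')|\asymp|s-s'|+|p_i^\tau(s)-p_j^\tau(s)|$. Hence the displacement $p_i^\tau(s)\mapsto p_i^{\tau'}(s)-p_i^\tau(s)$, extended by zero outside the interior of $\Pi$, has Lipschitz constant at most $C|\tau-\tau'|$. McShane's formula extends it to a map $g:R^3\to R^3$ with constant at most $2C|\tau-\tau'|$. If this is less than $1/2$, then $\mathrm{id}+g$ is a bi-Lipschitz homeomorphism. Finitely many such steps lead from $\tau=0$ to $\tau=1$.
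\end{proof}

\begin{lemma}\label{braids}
Let $p_i,p_i':[0,1]\to D^2$, $1\le i\le n$, be Lipschitz maps over $R$ with values in a smaller real disc, and let $p_i=p_i'$ at both ends. Suppose that $|p_i-p_j|\asymp|p_i'-p_j'|\asymp d_{ij}$ for constants $0<d_{ij}\prec1$. If $(p_i)$ and $(p_i')$ define the same braid for small $t$, then a bi-Lipschitz homeomorphism of $[0,1]\times D^2$, equal to the identity on the boundary, takes the graph of each $p_i$ to that of $p_i'$.
\end{lemma}

\begin{proof}
By Lemma \ref{sliding} applied to $p_i+\tau(p_1'-p_1)$, we may assume that $p_1=p_1'$. The orders of the $d_{ij}$ organize the indices into clusters, the largest being $\{1,\dots,n\}$. For a cluster $D$ of diameter $d_D>0$, put
\[
z_D=(z_{D,C})_C,\qquad z_{D,C}=(p_{\min C}-p_{\min D})/d_D,
\]
where $C$ runs over the children of $D$. This is a path of speed $\preceq1/d_D$ in a real compact subset of the space $\Omega_D$ of planar configurations with first point $0$. Conversely, any collection of such paths gives Lipschitz strands
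\[
p_i=p_1+\sum_{D}\ \sum_{C\ni i}d_Dz_{D,C}
\]
at mutual distances $\asymp d_{ij}$. A linear homotopy between two such paths, with fixed ends and within a real compact subset of $\Omega_D$, satisfies the hypotheses of Lemma \ref{sliding}. It remains to join $z_D$ to $z_D'$ by finitely many such homotopies.

Fix a small real $\epsilon$. The coordinates of $z_D$ and $z_D'$ are bounded and piecewise monotone. So there is a subdivision $0=s_0<\dots<s_l=1$ over $R$ on whose intervals both paths oscillate by less than $\epsilon$. On an interval of length $\prec d_D$ the oscillation is $o(1)$. Absorbing such intervals into their neighbours, we may assume that all lengths are $\succeq d_D$. The piecewise affine function $\mu$ with $\mu(s_k)=k$ then has slope $\preceq1/d_D$.

Let $Z,Z':[0,l]\to\Omega_D$ be the real polygonal paths whose vertices are the limits of $z_D(s_k)$ and $z_D'(s_k)$ as $t\to0$. Let $e(s)=o(1)$ be the affine map such that $Z\circ\mu+e=z_D$ at both ends. Then $z_D$ and $z_D'$ are linearly homotopic, in the required sense, to $Z\circ\mu+e$ and $Z'\circ\mu+e$.

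Since the braids agree, $Z$ and $Z'$ are homotopic with fixed ends in the open set $\Omega_D$. They are therefore joined by finitely many linear homotopies of real polygonal paths. Compose these with $\mu$ and add $e$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{classification}]
Let $\phi$ be an isomorphism of frames, chosen continuously in $t$. It identifies the nodes, necks, strands and clusters of $\G$ and $\G'$. We first make the curves agree in the necks, and then treat the nodes.

\emph{Step 1. Straightening a neck.} Fix a neck of level $k$ with center $a$. Let $\Omega$ be the space of real tuples $\xi=(\xi_C)$, indexed by the clusters, with the following properties. The vectors $\xi_E$ of the maximal clusters are distinct points of $S^2$. If $C\subsetneq E$, then $\xi_C\perp\xi_E$. Different children of one cluster have different vectors.

Thus $\Omega$ is a bundle over a configuration space of $S^2$, and its fibre is a product of planar configuration spaces. In particular, $\Omega$ is connected. Define model strands by
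\[
P_i^\xi(s)=s\,\frac{y_i}{|y_i|},\qquad y_i=\sum_{C\ni i}W_C(s)\,\xi_C.
\]
Given a real $\epsilon>0$, for large real $N$ we have $W_C/W_D\le\epsilon$ on $I_N=[Nr_{k+1},r_k/N]$ whenever $C\subsetneq D$. Also $\dot W_C\preceq W_C/s$. Hence, uniformly for $\xi$ in a compact set,
\begin{equation}\label{model}
\frac{P_i^\xi}s=\xi_E+O(\epsilon),\quad \dot P_i^\xi=\xi_E+O(\epsilon),\quad P_i^\xi-P_j^\xi=w_{ij}\,(\xi_C-\xi_{C'}+O(\epsilon)).
\end{equation}
Here $E\ni i$ is maximal, and $C\ni i$, $C'\ni j$ are the largest clusters separating $i$ from $j$.

By (M2) and Remark \ref{overspill}, the strands $p_i-a$ also satisfy \eqref{model} for one $\xi\in\Omega$. Namely, take $\xi_E=v_i$ with $i\in E$. For a child $C$ of $D$, take $\xi_C=0$ if $\min D\in C$, and $\xi_C=\xi_{\min C,\min D}$ otherwise.

Let $\chi_0:[0,\infty)\to[0,1]$ be a real semialgebraic $C^2$ function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\chi(s)=\chi_0(Ns/r_k)\chi_0(Nr_{k+1}/s)$, so that $\dot\chi\preceq1/s$. Project the points $(1-\tau\chi)p_i+\tau\chi(a+P_i^\xi)$ radially to the sphere of level $s$. By \eqref{model}, this family satisfies the hypotheses of Lemma \ref{sliding} for small $\epsilon$.

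After increasing $N$, we may thus assume that the strands of $\G$ are $a+P_i^\xi$ on $I_N$. Likewise, those of $\G'$ are $a'+P_i^{\xi'}$.

Now let $\xi(\tau)$ be any real semialgebraic $C^2$ path from $\xi'$ to $\xi$ in $\Omega$. With a still larger $N$, Lemma \ref{sliding} applies to
\begin{equation}\label{push}
a'+P_i^{\xi(\tau\chi(s))}(s).
\end{equation}
This deformation makes the two curves agree in the neck, up to translation.

All these deformations preserve (M1)--(M3) and the conclusions of Lemma \ref{ropes}, which are the only properties used from now on. Lemma \ref{shape} therefore holds throughout. The frames move by isotopies, and we carry $\phi$ along.

\emph{Step 2. Choice of the path.} On the frame sphere of the neck, consider the pattern formed by the punctures, the discs and the tube ends. A path in $\Omega$ moves this pattern and so has a monodromy homeomorphism. We claim that the path in \eqref{push} can be chosen so that $\phi$ becomes isotopic to the translation on this sphere, through homeomorphisms of patterns.

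Start with any path. The discrepancy is an orientation preserving homeomorphism $h$ of the sphere, fixing each puncture and preserving each disc of the pattern. We remove it by loops in $\Omega$, working inwards. We use the standard fact that the pure mapping classes of a punctured sphere or disc are obtained by pushing the punctures along pure braids \cite[Chapter 9]{FM}.

Loops in the configuration space of $S^2$ lift to loops in $\Omega$. So we can first make $h$ the identity outside the outermost discs. Suppose next that $h$ is the identity on the boundary of a disc $\Delta$, and let $\Delta_1,\dots,\Delta_l$ be the maximal discs inside it.

If $l=1$, an isotopy makes $h$ the identity on $\Delta\setminus\Delta_1$, any twist being pushed into $\Delta_1$. If $l\ge2$, the $\Delta_i$ surround the children of one cluster. Moving only the vectors of these children realizes every pure braid, so we can again make $h$ the identity on $\Delta\setminus\bigcup\Delta_i$. If $l=0$, the disc contains one puncture and Alexander's trick applies.

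This proves the claim. Only finitely many generating loops are involved, so $t$ can be fixed in advance. By continuity the same path serves for all smaller $t$. The frame is a product on each side of the sphere. Changing $\phi$ in a collar, we may assume that it is the translation $x\mapsto x-a+a'$ on every frame sphere.

\emph{Step 3. Nodes.} Choose $N$ so large that in every neck the curves agree, up to translation, on $I_{N/2}$. For a node $b$, let $M$ be what remains of $M_b$ after the open shells of levels $I_N$ are removed. After rescaling, $M$ is a ball of radius $N$, or $S^3$ at level $0$, with disjoint balls of radius $1/N$ removed.

The centers of these balls differ from real points by $o(1)$. A diffeomorphism which is $o(1)$-close to the identity in $C^1$, and is a translation near each boundary sphere, identifies $M$ with a real manifold. Define $M'$ in the same way.

The limit curves are tangles $\Lambda\subset M$ and $\Lambda'\subset M'$. Choose real tubular neighbourhoods $U$ and $U'$ of them. Their components are cylinders $[0,1]\times D^2$, and we take coordinates that agree near the ends under the translations.

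By Lemma \ref{shape}, the frame is a product along the shells, and it is the same there for both curves. Compress $M_b$ onto $M$ along this product, and expand the tubes radially onto $U$, keeping the strands fixed. Doing the same for $\G'$, with the same choices near the boundary, turns $\phi$ into a homeomorphism
\[
\phi:(M,U,\G_t\cap M)\to(M',U',\G_t'\cap M')
\]
which is a translation on each boundary sphere.

On each cylinder of $U$, the map $\phi$ is isotopic relative to the end discs to a fibrewise rotation $(s,y)\mapsto(s,e^{i\theta(s)}y)$. Indeed, this is true on the side annulus, and Alexander's trick extends the isotopy inside. Homeomorphisms of $3$-manifolds can be smoothed relative to the boundary \cite{Mo,Mu}. Applying this to the exterior of $U$, we extend the fibrewise rotations to a real $C^1$ diffeomorphism $\psi:M\to M'$ which is a translation near each boundary sphere.

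In each cylinder of $U'$, the braids $\psi(\G_t)$ and $\G_t'$ are ambient isotopic relative to the end discs. They induce the same Artin automorphism, so they are the same braid.

By polynomial approximation and a cut-off, replace $\psi$ by a $C^1$-close semialgebraic diffeomorphism, unchanged near $\partial M$. The two braids coincide near their ends. We may therefore shorten the cylinders of $U'$ slightly and approximate their coordinates by semialgebraic ones as well.

By Lemma \ref{ropes}, the strands of $\psi(\G)$ and $\G'$ are still Lipschitz graphs defining the same braid. Their mutual distances have constant orders, and these orders agree because the strands coincide near the ends. Lemma \ref{braids} now corrects $\psi$ to a bi-Lipschitz map $(M,\G\cap M)\to(M',\G'\cap M')$ with the same boundary values.

These maps and the translations on the shells $I_N$ fit together into an orientation preserving bi-Lipschitz homeomorphism of $S^3(R)$ taking $(\G,A)$ to $(\G',A')$. Lemma \ref{suspension} completes the proof.
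\end{proof}

\section{Normally Embedded Germs}

Let $X\subset\R^4$ be normally embedded, with a knot as its link at the origin, and orient $\G$. The sum of the variations of the coordinates is a semialgebraic parameter on $\G$ comparable to arc length. By Theorem \ref{MS}, it makes $\G$ bi-Lipschitz equivalent to a circle of length $t^\beta$ for some $\beta\ge0$. Hence, for any marking, a neck has either no strands or two strands with $w_{12}=s$.

Let $b$ be a zone of radius $\preceq t^\beta$. It is a node of some marking. By Lemma \ref{ropes}, the curve $\Lambda_b$, completed by $\infty$ if it is unbounded, is an oriented knot $K_b$. The same knot is obtained from $(M_b,\G_t\cap M_b)$ by filling the boundary spheres with balls, each containing an unknotted arc if the sphere is punctured. For zones smaller than $\G$, the nontrivial knots $K_b$ play the role of the microknots of \cite{BDMS}.

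The link at the origin is thus the connected sum of the knots $K_b$ over the nodes of radius $\preceq t^\beta$ of any marking. By additivity of the genus, only finitely many zones are knotted, and none is knotted if the link is trivial.

\begin{definition}
The \emph{knot tree} of $X$ has as its root the zone of radius $t^\beta$ containing $\G$. Its other vertices are the knotted zones and, for each pair of them, the smallest zone containing both. The vertices are ordered by inclusion. Each vertex $b$ is labelled by the exponent of its radius and by the oriented knot $K_b$. The orientation of $\G$ orders the children of the root cyclically and the children of every other vertex linearly.
\end{definition}

\begin{theorem}\label{tree}
Two normally embedded surface germs in $\R^4$ whose links at the origin are knots are ambient semialgebraic bi-Lipschitz equivalent if and only if, for suitable orientations of the links, their knot trees are isomorphic.
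\end{theorem}

\begin{proof}
Equivalent germs have isomorphic frames by Corollary \ref{unmarked}, and we may assume that all vertices of both trees are nodes. An isomorphism of frames preserves the inclusions and radii of the nodes, their order along the curve, and the knots $K_b$. So it induces an isomorphism of the trees.

Conversely, suppose that the trees are isomorphic. Choose a point of the curve in each leaf of each tree. The ordered tree determines the order of the length of every arc between consecutive points. Mapping these arcs affinely in the parameter, we get a bi-Lipschitz map $f:\G\to\G'$ that induces the given isomorphism. Then $K_{f(b)}=K_b$ for all zones $b$ of radius $\preceq t^\beta$, since the zones outside the trees are unknotted.

Choose markings with $A'=f(A)$ and common exponents. If a region $M_b$ meets the curve, it is obtained from $(S^3,K_b)$ by removing small balls, centered on the knot except for at most one disjoint from it. The same holds for $M_{f(b)}$, with the balls in the same cyclic order. So the two pairs are homeomorphic, preserving orientations and matching the boundary spheres. The remaining pieces are balls with one unknotted arc, or balls and shells disjoint from the curve.

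The tubes are regular neighbourhoods of single strands. The discs on a sphere are nested about its two punctures, in the same order for both germs. Hence the homeomorphisms can be chosen to match the tubes and discs. Any two orientation preserving homeomorphisms of such patterns that agree on the punctures are isotopic, so the pieces can be glued. The frames are isomorphic, and Theorem \ref{classification} applies.
\end{proof}

\begin{corollary}\label{unknot}
A normally embedded surface germ in $\R^4$ whose link at the origin is a trivial knot is ambient semialgebraic bi-Lipschitz equivalent to a standard horn
\[
\{x_1^2+x_2^2=x_3^{2(1+\beta)},\ x_3\ge0,\ x_4=0\}.
\]
\end{corollary}

\begin{proof}
Both knot trees consist of one unknotted vertex with exponent $\beta$.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $X\subset\R^3$ be a surface germ whose link at the origin is a circle. Consider the surface germs in $\R^4$ that are outer bi-Lipschitz equivalent to $X$ and have unknotted links at the origin. If $X$ is normally embedded, they form a single ambient bi-Lipschitz class. Otherwise they contain pairwise non-equivalent germs indexed by all knot types, each with the same tangent cone as $X$.
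\end{corollary}

\begin{proof}
Normal embedding and the exponent of a horn are outer bi-Lipschitz invariants (see \cite{B}). Apply Corollary \ref{unknot} in the first case, and Theorem \ref{universality} with $L$ trivial in the second.
\end{proof}

\begin{remark}
The assumption $X\subset\R^3$ provides the spanning disc in the proof of Theorem \ref{universality} and excludes other knotted limits. We do not know whether Corollary \ref{dichotomy} holds for every germ $X\subset\R^4$ with unknotted link. We also leave open whether frames are invariant under non-semialgebraic ambient bi-Lipschitz maps.
\end{remark}

\end{document}
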